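\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cg}{\mathcal G}
\newcommand{\cv}{\mathcal V}
\newcommand{\tcr}{T^{\operatorname{CR}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ph}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title[The normal Cartan connection as a fixed point]
{The Normal Cartan Connection of Hyperbolic and Elliptic CR-manifolds
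as a Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of the theorem of Schmalz and Slov\'ak
that hyperbolic and elliptic 6-dimensional CR-manifolds of codimension two
carry unique normal Cartan connections. In any adapted coframe the connection
is the only fixed point of an explicit map whose fourth iterate is constant.
Neither prolongation nor Lie algebra cohomology is used.
\end{abstract}

\maketitle

Ezhov, Isaev and Schmalz \cite{EIS} attached absolute parallelisms to the
hyperbolic and elliptic CR-manifolds in $\C^4$. Schmalz and Slov\'ak
\cite[Theorems 1.2 and 1.3]{SS} then proved that these manifolds carry unique
normal Cartan connections. They applied the prolongation theorem of Tanaka
and \v Cap--Schichl \cite{Ta,CSch}, and checked its cohomological hypothesis
by Kostant's theorem \cite{Kos} and the K\"unneth formula. The abstract
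structures were studied further in \cite{CSm}. A direct construction was found
by Schmalz and Spiro \cite{SSp}, but their connection is in general not the
normal one.

The simplest earlier route we know is that of \v Cap and Slov\'ak
\cite[Section 3.1]{CS}, streamlined in \cite{AD,Cap}. One builds a provisional
global Cartan connection and normalizes it by an induction based on the
algebraic Hodge decomposition. For uniqueness one identifies the bundles of
two normal geometries and runs a second induction. This needs the vanishing
of $H^1(\fg_-,\fg)$ in positive homogeneities, which is again taken from
Kostant's theorem.

In this paper all these steps are replaced by one local equation. Write the
unknown connection as $\theta+\ph$, where $\theta$ is a coframe adapted to the
Levi form, and let $\ka_\ph$ be its curvature. The normality condition
$\partial^*\ka_\ph=0$ is degenerate because it is gauge invariant. We solve
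instead
$$
\partial^*\ka_\ph+\partial\partial^*\ph=0 .
$$
The leading part of this equation is a constant linear map, diagonal in the
basis of matrix units, with positive eigenvalues. So there is exactly one
solution. This solution is normal, and every normal connection is gauge
equivalent to it. Existence and uniqueness are thus obtained together, and the
principal bundle results from the uniqueness by gluing. Apart from generalities
on Lie groups and principal bundles, no result is quoted.

Several ingredients are borrowed. Fixing the gauge by a codifferential, and
adding the gauge term to the equation, are devices familiar from the work of
Kuranishi \cite{Kur} and DeTurck \cite{DeT}. A related side condition is used in
\cite{HSSS} to renormalize tractor connections, once the normal Cartan
connection is given. Formula (\ref{box1}) is a special case of Kostant's
formula for his Laplacian \cite{Kos}, whose inverse is a usual tool for
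computing normal connections, cf.\ \cite{CSW}. Lemma \ref{linear} is the local
form of the standard variation formulae of \cite{CS,AD}. Our contribution is
the reduction of the whole theorem to the equation above.

Section \ref{structures} introduces the structures and states the theorem.
Section \ref{laplacian} contains the algebraic computation and Section
\ref{fixed} the proof. Some elementary facts on the groups are verified in
Appendix \ref{groups}.

\section{Hyperbolic and elliptic CR-structures}\label{structures}

\subsection{The Levi form}
Let $M\subset\C^4$ be a smooth 6-dimensional submanifold such that
$\tcr M=TM\cap iTM$ has real rank four, and let $J$ be the complex structure
on $\tcr M$. The bracket of vector fields induces the Levi bracket
$\{\ ,\ \}:\tcr M\times\tcr M\to TM/\tcr M$. It satisfies
$\{J\xi,J\eta\}=\{\xi,\eta\}$, so it is determined by the Levi form
$\xi\mapsto\{\xi,J\xi\}$. The manifold is {\em hyperbolic} or {\em elliptic} if
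at each point, in suitable complex coordinates on $\tcr_xM$ and real
coordinates on the quotient, the Levi form is
$$
(|z_1|^2,|z_2|^2)\qquad\text{or}\qquad
(\operatorname{Re}z_1\bar z_2,\operatorname{Im}z_1\bar z_2),
$$
respectively. As in the last appendix of \cite{SS}, we treat both cases at once
by means of the algebra $\A=\C\oplus\C$ with the conjugation
$$
z^*=(\bar z_1,\bar z_2)\quad\text{(hyperbolic)},\qquad
z^*=(\bar z_2,\bar z_1)\quad\text{(elliptic)}.
$$
The Levi form is then $z\mapsto zz^*$, with values in the real plane
$\{t=t^*\}$.

\subsection{The models}\label{models}
For a $3\times3$ matrix $A$ over $\A$ put $(A^\dagger)_{ij}=(A_{4-j,4-i})^*$.
The trace-free matrices with $A^\dagger=-A$ constitute a real form $\fg$ of
$\fsl(3,\C)\oplus\fsl(3,\C)$. Giving the entry $(i,j)$ the degree $j-i$, we
obtain a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$. We write
$$
\fg^\ell=\textstyle\bigoplus_{j\ge\ell}\fg_j,\qquad \fp=\fg^0,\qquad
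\fp_+=\fg^1,\qquad \fg_-=\fg_{-2}\oplus\fg_{-1}\simeq\fg/\fp .
$$

Let $G\subset\operatorname{Aut}\fg$ be generated by the conjugations with
matrices $a$ such that $a^\dagger a=1$, and by the interchange $s$ of the two
summands of $\A$. These matrices form the group
$\operatorname{U}(2,1)\times\operatorname{U}(2,1)$ in the hyperbolic case. In
the elliptic case their first components identify them with $\GL(3,\C)$. Hence
we get the groups of \cite{SS},
\begin{align}
G&=\bigl((\SU(2,1)/\Z_3)\times(\SU(2,1)/\Z_3)\bigr)\rtimes\Z_2,\label{Ghyp}\\
G&=(\SL(3,\C)/\Z_3)\rtimes\Z_2,\label{Gell}
\end{align}
respectively. The subgroup preserving all $\fg^\ell$ is denoted by $P$, and the
subgroup preserving all $\fg_j$ by $G_0$.

An element of $\fg_{-1}$ has the entries $A_{21}=z$ and $A_{32}=-z^*$. We
identify it with $z\in\A$, which makes $\fg_{-1}$ a complex vector space. The
bracket $[z,w]\in\fg_{-2}$ has the single entry $zw^*-z^*w$. Thus $\fg_{-1}$
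generates $\fg_-$, and $[z,iz]=-2izz^*$ is the Levi form above.

An {\em adapted coframe} on an open set $U\subset M$ is a form
$\theta\in\Omega^1(U,\fg_-)$ which is an isomorphism at each point, maps
$\tcr M$ complex linearly onto $\fg_{-1}$, and satisfies
\begin{equation}\label{adapted}
\theta_{-2}([\xi,\eta])=[\theta(\xi),\theta(\eta)]
\quad\text{for all sections $\xi,\eta$ of $\tcr M$.}
\end{equation}
It induces a trivialization $\gr\theta$ of
$\operatorname{Gr}TM=(TM/\tcr M)\oplus\tcr M$ with fibre $\fg_-$. The following
facts are checked in Appendix \ref{groups}.

\begin{lemma}\label{group-lemma}
{\rm(a)} The map $G_0\times\fp_+\to P$, $(g,Z)\mapsto g\exp Z$, is a
diffeomorphism.

{\rm(b)} Restriction identifies $G_0$ with the group of all graded
automorphisms of $\fg_-$ which are complex linear on $\fg_{-1}$.

{\rm(c)} Adapted coframes exist around each point of $M$.
\end{lemma}

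\subsection{Cartan connections and gauges}\label{gauges}
A Cartan connection of type $G/P$ on a principal $P$-bundle $\cg\to M$ is an
equivariant absolute parallelism $\om\in\Omega^1(\cg,\fg)$ which reproduces the
generators of the fundamental fields. We use its local description, cf.\
\cite[Chapter 5]{Sha}. A {\em gauge} on $U$ is a form $\tau\in\Omega^1(U,\fg)$
whose $\fg_-$-component $\tau_-$ is an isomorphism at each point. A local
section $\sigma$ of $\cg$ gives the gauge $\tau=\sigma^*\om$, and for
$b:U\to P$ the section $\sigma b$ gives
$$
\tau\cdot b=\Ad(b^{-1})\tau+b^{-1}db .
$$
Conversely, a gauge $\tau$ comes from exactly one Cartan connection on
$U\times P$, namely $\Ad(p^{-1})\tau+p^{-1}dp$. So gauges $\tau_i$ on an open
cover, together with a cocycle $b_{ij}$ such that $\tau_j=\tau_i\cdot b_{ij}$,
define a pair $(\cg,\om)$.

We call $\tau$ {\em adapted} if $\tau_-$ is an adapted coframe. For
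$Z\in\fp_+$, the action of $\exp Z$ on $\fg/\fp$ differs from the identity by a
map $\fg_{-2}\to\fg_{-1}$. Hence $\tau\cdot b$ is adapted whenever $\tau$ is,
and
\begin{equation}\label{gr}
\gr(\tau\cdot b)_-=g^{-1}\circ\gr\tau_-\qquad\text{for }b=g\exp Z .
\end{equation}
We say that $\om$ is {\em compatible} with the CR-structure if its gauges are
adapted.

\subsection{Normal connections}
Let $B$ be the sum of the trace forms of the two copies of $\fsl(3,\C)$. On
$\fg$ it is one sixth of the Killing form, and it identifies $\fp_+$ with
$(\fg/\fp)^*$ as a $P$-module. So $C^k=\Lambda^k\fp_+\otimes\fg$ is the space of
alternating $k$-linear maps from $\fg_-$ to $\fg$, where
$Z\wedge W=Z\otimes W-W\otimes Z$. It is graded by the total degree, called
{\em homogeneity}. For $v\in C^0=\fg$ and $\ph\in C^1$ put
\begin{gather*}
\partial v(X)=[X,v],\qquad
\partial\ph(X,Y)=[X,\ph(Y)]-[Y,\ph(X)]-\ph([X,Y]),\\
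\partial^*v=0,\qquad \partial^*(Z\otimes v)=[Z,v],\\
\partial^*(Z\wedge W\otimes v)=W\otimes[Z,v]-Z\otimes[W,v]+[Z,W]\otimes v .
\end{gather*}
These are the usual differential and, up to an irrelevant constant factor, the
usual codifferential. Both preserve the homogeneity. The map $\partial^*$ is
$P$-equivariant, and $\partial^*\partial^*=0$ by the Jacobi identity.

The curvature of a gauge is $K_\tau=d\tau+\frac12[\tau,\tau]$, and its
curvature function $\ka:U\to C^2$ is
$\ka(X,Y)=K_\tau(\tau_-^{-1}X,\tau_-^{-1}Y)$. The gauge is {\em normal} if
$\partial^*\ka=0$. Since $K_{\tau\cdot b}=\Ad(b^{-1})K_\tau$, the curvature
function of $\tau\cdot b$ is $b^{-1}\cdot\ka$. Thus $\tau\cdot b$ is normal
whenever $\tau$ is. A Cartan connection is {\em normal} if its gauges are.

Condition (\ref{adapted}) for $\tau_-$ says that the component
$\Lambda^2\fg_{-1}\to\fg_{-2}$ of $\ka$ vanishes. This is the only component of
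non-positive homogeneity, so the condition is what is called regularity. By
Lemma \ref{group-lemma}(b), there is just one reduction of
$\operatorname{Gr}TM$ to $G_0$ whose frames respect $J$ and the Levi bracket.
The compatible connections are therefore exactly the regular connections
inducing this reduction, which is the class considered in \cite{SS}.

\begin{theorem}[Schmalz--Slov\'ak]\label{main}
Let $M\subset\C^4$ be a hyperbolic or elliptic 6-dimensional CR-manifold of
codimension two, and let $G$ be the group {\rm(\ref{Ghyp})} or
{\rm(\ref{Gell})}, respectively. Then there is a principal $P$-bundle
$\cg\to M$ with a compatible normal Cartan connection $\om$ of type $G/P$. Any
two such pairs $(\cg,\om)$ are related by exactly one isomorphism covering the
identity of $M$.
\end{theorem}

The proof is completed in \ref{main-proof}.

\section{The algebraic Laplacian}\label{laplacian}

All we need to know about $\square=\partial\partial^*+\partial^*\partial$ is the
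following.

\begin{lemma}\label{box}
The map $\square$ acts on $\fg_j\subset C^0$ by the scalar $\lambda_j$, where
$$
(\lambda_{-2},\lambda_{-1},\lambda_0,\lambda_1,\lambda_2)=(0,1,3,3,4),
$$
and it is invertible on the part of $C^1$ of positive homogeneity.
\end{lemma}

\begin{proof}
We may complexify. Let $Z_\al$ run through the six matrix units $e_{ij}$,
$i<j$, of the two copies of $\fsl(3,\C)$. Their transposes $X_\al$ form the dual
basis of $\fg_-$. Let $|\al|$ be the degree of $Z_\al$, and let
$h_\al=[Z_\al,X_\al]=e_{ii}-e_{jj}$. For $v$ in either copy,
$$
\square v=\sum_\al[Z_\al,[X_\al,v]]
=\sum_{i<j}(e_{ii}v+ve_{jj}-v_{jj}e_{ii}-v_{ii}e_{jj}).
$$
This equals $(2+l-k)v$ for $v=e_{kl}$, $k\ne l$, and $3v$ for trace-free
diagonal $v$. The first claim follows.

Now fix $Z=Z_\be$ and split $[X_\al,Z]=Y^-_\al+Y^0_\al+Y^+_\al$ according to
$\fg_-\oplus\fg_0\oplus\fp_+$. All sums below run over $\al$. The invariance of
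$B$ gives two facts. First,
$$
\sum[Z_\al,Z]\otimes X_\al=-\sum Z_\al\otimes Y^-_\al,
$$
since both sides pair with $X\otimes W\in\fg_-\otimes\fp_+$ to $B([W,Z],X)$.
Second, the tensor $\sum Z_\al\otimes Y^+_\al$ is skew, since it is the form
$(X,X')\mapsto-B(Z,[X,X'])$. By the second fact,
$$
\partial(Z\otimes v)=\sum Z_\al\wedge Z\otimes[X_\al,v]
+\tfrac12\sum Z_\al\wedge Y^+_\al\otimes v .
$$
Using both facts for $\partial^*\partial$ and the Jacobi identity for
$\partial\partial^*$, we get
\begin{align*}
\partial^*\partial(Z\otimes v)
&=Z\otimes\square v+\tfrac12\sum[Z_\al,Y^+_\al]\otimes v\\
&\qquad-\sum Z_\al\otimes\bigl([Z,[X_\al,v]]+[Y^-_\al+Y^+_\al,v]\bigr),\\
\partial\partial^*(Z\otimes v)
&=\sum Z_\al\otimes\bigl([Z,[X_\al,v]]+[Y^-_\al+Y^0_\al+Y^+_\al,v]\bigr).
\end{align*}
Here $Y^0_\be=-h_\be$, and $Y^0_\al=0$ for $\al\ne\be$. If $|\be|=1$, all
$Y^+_\al$ vanish. If $Z=e_{13}$, then
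$\sum[Z_\al,Y^+_\al]=[e_{12},e_{23}]+[e_{23},-e_{12}]=2Z$. Adding the two
formulae, we therefore obtain for $v\in\fg_j$
\begin{equation}\label{box1}
\square(Z_\be\otimes v)=Z_\be\otimes(\lambda_j+|\be|-1-\ad h_\be)\,v .
\end{equation}

The map $\ad h_\be$ is diagonal with integer eigenvalues at most $2$, and the
eigenvalue $2$ occurs only on the line of $Z_\be$. Let the homogeneity
$j+|\be|$ be positive. If $j\ge0$, the eigenvalues in (\ref{box1}) are at least
$3-2=1$. Otherwise $j=-1$ and $|\be|=2$, and they are at least $2-1=1$.
\end{proof}

\section{The fixed point equation}\label{fixed}

\subsection{Orders of forms}\label{orders}
Fix an adapted coframe $\theta$ on $U$. By evaluation on the vector fields
$\xi_X=\theta^{-1}(X)$, $X\in\fg_-$, we identify the $\fg$-valued $k$-forms on
$U$ with the maps $U\to C^k$. Then $\partial$, $\partial^*$ and $\square$ act
pointwise, and $\theta$ itself becomes the inclusion $\fg_-\to\fg$.

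The symbol $O(\ell)$ denotes a form all of whose components have homogeneity at
least $\ell$. Orders add up under the bracket of forms. A function is $O(\ell)$
if it has values in $\fg^\ell$. A one-form which is $O(5)$ vanishes.

Let $\cv$ be the space of one-forms which are $O(1)$, that is, which map
$\fg_{-1}$ into $\fp$ and $\fg_{-2}$ into $\fg^{-1}$. Then $\theta+\cv$ is
exactly the set of adapted gauges $\tau$ with $\gr\tau_-=\gr\theta$. For
$\ph\in\cv$, we write $\ka_\ph$ for the curvature function of $\theta+\ph$.

\begin{lemma}\label{linear}
Let $\ph\in\cv$, $\tau=\theta+\ph$ and $\ell\ge1$. Then $\ka_\ph=O(1)$, and for
each one-form $\psi=O(\ell)$ and each function $Z=O(\ell)$,
\begin{align}
\ka_{\ph+\psi}&=\ka_\ph+\partial\psi+O(\ell+1),\label{lin1}\\
\tau\cdot\exp Z&=\tau+\partial Z+O(\ell+1).\label{lin0}
\end{align}
\end{lemma}

\begin{proof}
For $X\in\fg_i$ and $Y\in\fg_j$ with $i,j<0$, we have
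$\theta([\xi_X,\xi_Y])\equiv[X,Y]$ modulo $\fg^{i+j+1}$. This is
(\ref{adapted}) if $i=j=-1$, and it is void otherwise. Hence $K_\theta=O(1)$,
and modulo $\fg^{i+j+\ell+1}$
$$
d\psi(X,Y)=\xi_X\cdot\psi(Y)-\xi_Y\cdot\psi(X)-\psi(\theta([\xi_X,\xi_Y]))
\equiv-\psi([X,Y]).
$$
So $d\psi+[\theta,\psi]=\partial\psi+O(\ell+1)$, and
$$
K_{\tau+\psi}-K_\tau=d\psi+[\theta,\psi]+[\ph,\psi]+\tfrac12[\psi,\psi]
=\partial\psi+O(\ell+1).
$$
Applied to the pair $\theta$, $\theta+\ph$ with $\ell=1$, this also shows
$K_\tau=O(1)$.

Since $\ph_-\circ\ph_-=0$, the function $\ka_\ph$ arises from $K_\tau$ by
inserting $\id-\ph_-$ into both arguments. Each insertion of $\ph_-$ raises the
order by one, and each insertion of $\psi_-$ by $\ell$. Thus $\ka_\ph=O(1)$.
Moreover, $\ka_{\ph+\psi}-\ka_\ph$ differs from $K_{\tau+\psi}-K_\tau$ by terms
in which $\ph_-$ or $\psi_-$ is inserted into $K_{\tau+\psi}-K_\tau$, or
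$\psi_-$ into $K_\tau$. All these are $O(\ell+1)$, which proves (\ref{lin1}).

For $b=\exp Z$ we have $\Ad(b^{-1})\tau=\tau+[\theta,Z]+O(\ell+1)$, and
$[\theta,Z]=\partial Z$. The one-form $b^{-1}db$ has values in $\fg^\ell$, so it
is $O(\ell+1)$. This proves (\ref{lin0}).
\end{proof}

\begin{theorem}\label{fixed-point}
There is exactly one $\ph\in\cv$ with $\partial^*\ka_\ph=0$ and
$\partial^*\ph=0$. It equals $\Phi^4(0)$, where $\Phi:\cv\to\cv$ is given by
$$
\Phi(\ph)=\ph-\square^{-1}(\partial^*\ka_\ph+\partial\partial^*\ph).
$$
\end{theorem}

\begin{proof}
The map $\Phi$ is well defined by Lemma \ref{box}, because $\ka_\ph=O(1)$. If
$\psi=O(\ell)$ with $\ell\ge1$, then (\ref{lin1}) gives
$$
\Phi(\ph+\psi)-\Phi(\ph)=\psi-\square^{-1}\bigl(\square\psi+O(\ell+1)\bigr)
=O(\ell+1).
$$
Any two values of $\Phi^4$ thus differ by $O(5)$, so $\Phi^4$ is constant. Its
value is fixed by $\Phi$, since $\Phi\Phi^4=\Phi^4\Phi$, and every fixed point
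equals this value. Hence the equation
\begin{equation}\label{equation}
\partial^*\ka_\ph+\partial\partial^*\ph=0
\end{equation}
has exactly one solution in $\cv$.

Applying $\partial^*$ to (\ref{equation}) yields $\square(\partial^*\ph)=0$. The
function $\partial^*\ph$ has values in $\fp_+$, where $\square$ is invertible.
So (\ref{equation}) holds if and only if $\partial^*\ph=0$ and
$\partial^*\ka_\ph=0$.
\end{proof}

\begin{lemma}\label{transition}
If $\tau$ and $\tau'$ are adapted normal gauges on $U$, there is exactly one
smooth map $b:U\to P$ with $\tau'=\tau\cdot b$.
\end{lemma}

\begin{proof}
Put $\theta=\tau_-$. By Lemma \ref{group-lemma}(b) and (\ref{gr}), after a
$G_0$-valued transformation of $\tau'$ both gauges lie in $\theta+\cv$.

Let $\theta+\ph$ be either of them. By (\ref{lin0}), the transformation by
$\exp Z$ with $Z:U\to\fg_\ell$ changes the $(\fg_1\oplus\fg_2)$-valued function
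$\partial^*\ph$ by $\lambda_\ell Z+O(\ell+1)$. We can thus remove first its
$\fg_1$-component and then its $\fg_2$-component. The two resulting gauges are
still normal, so they coincide by Theorem \ref{fixed-point}. Hence $b$ exists.

For the uniqueness, suppose $\tau\cdot b=\tau$ with $b=g\exp Z$. Then $g=1$ by
(\ref{gr}) and Lemma \ref{group-lemma}(b). If $Z=O(\ell)$, then (\ref{lin0})
gives $\square Z=\partial^*\partial Z=O(\ell+1)$, and so $Z=O(\ell+1)$. Taking
$\ell=1,2$, we get $Z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{main-proof}
By Lemma \ref{group-lemma}(c) and Theorem \ref{fixed-point}, $M$ is covered by
open sets carrying adapted normal gauges $\tau_i$. Lemma \ref{transition} gives
maps $b_{ij}$ on the intersections with $\tau_j=\tau_i\cdot b_{ij}$, and their
uniqueness forces $b_{ij}b_{jk}=b_{ik}$. By \ref{gauges}, these data define a
principal $P$-bundle with a compatible normal Cartan connection.

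Let $(\cg,\om)$ and $(\cg',\om')$ be two such pairs, with sections $\sigma$ and
$\sigma'$ over $U$. An isomorphism of the bundles over the identity of $U$ is
given by $\sigma\mapsto\sigma'b$ with $b:U\to P$. It respects the connections
if and only if $\sigma^*\om=(\sigma'^*\om')\cdot b$. By Lemma \ref{transition},
there is exactly one such isomorphism over each of these sets $U$. Hence they
agree on the overlaps and define the unique global isomorphism. \qed

\section{Final remarks}

\subsection{Abstract structures}
The embedding into $\C^4$ entered only through the identity
$\{J\xi,J\eta\}=\{\xi,\eta\}$. The proof therefore applies without change to
the abstract hyperbolic and elliptic structures of \cite{SS,CSm}, where $J$
need not be integrable. Applying the uniqueness to a pulled back connection, we
also see that each CR-diffeomorphism lifts to exactly one isomorphism of the
Cartan geometries.

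\subsection{The formula}
In each adapted coframe, the normal connection is represented by
$\theta+\Phi^4(0)$. By (\ref{box1}), applying $\square^{-1}$ only means dividing
the components by integers between $1$ and $5$. The function $\ka_\ph$ is
polynomial in $\ph$, its first derivatives along the fields $\xi_X$, and the
structure functions $\theta([\xi_X,\xi_Y])$. So the coefficients of the
connection are universal polynomials in the structure functions and their
derivatives of order at most three.

\appendix
\section{The groups}\label{groups}

Here we prove Lemma \ref{group-lemma}.

(a) Each element of $G$ is $\Ad(a)$ or $s\Ad(a)$ with $a^\dagger a=1$, and
$s\in G_0$. If $\Ad(a)\in P$, both components of $a$ normalize the upper
triangular matrices. They therefore preserve the only flag invariant under
these matrices, and $a$ is upper triangular. Write $a=a_0e^Z$ with $a_0$
diagonal and $Z$ strictly upper triangular. This decomposition is unique, and
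$a=(a^\dagger)^{-1}=(a_0^\dagger)^{-1}e^{-Z^\dagger}$. Hence
$a_0^\dagger a_0=1$ and $Z\in\fp_+$, so $P=G_0\exp\fp_+$. The factors of
$b=g\exp Z$ are recovered smoothly: $g$ is the part of $b$ preserving the
degrees, and $\ad Z$ is the logarithm of the unipotent map $g^{-1}b$.

(b) By (a), $G_0$ consists of the elements $\Ad(a_0)$ and $s\Ad(a_0)$. After
division by its middle entry, $a_0=\operatorname{diag}(c^{-1},1,c^*)$ with an
arbitrary invertible $c\in\A$. It acts on $\fg_{-1}$ by $z\mapsto cz$. Thus
$G_0$ acts faithfully on $\fg_{-1}=\C^2$, as the group of all invertible
diagonal and antidiagonal matrices.

Conversely, a graded automorphism of $\fg_-$ which is complex linear on
$\fg_{-1}$ preserves the relation $[z,w]=[z,iw]=0$, that is, $zw^*=0$. The
vectors $z$ which satisfy it for some $w\ne0$ form the two coordinate axes. So
the automorphism is diagonal or antidiagonal on $\fg_{-1}$. Since $\fg_{-1}$
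generates $\fg_-$, it comes from $G_0$.

(c) Trivialize the complex bundle $\tcr M$ and the real bundle $TM/\tcr M$
locally. The Levi bracket becomes a smooth map into the 8-dimensional space of
$J$-invariant skew maps $\fg_{-1}\times\fg_{-1}\to\fg_{-2}$. By assumption its
values lie in the orbit of the bracket of $\fg_-$ under the 12-dimensional
group $\GL(2,\C)\times\GL(2,\R)$. The stabilizer has dimension four by (b), so
the orbit map is a submersion and has smooth local sections. A smooth change of
the trivializations therefore turns the Levi bracket into the bracket of
$\fg_-$. Any complement to $\tcr M$ in $TM$ now yields an adapted coframe. \qed

\end{document}
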